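\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\Het}{\mathrm{H}_{\textnormal{\'et}}}
\newcommand{\Eoh}{\mathrm{E}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\map}{\operatorname{map}}
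\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vex}{\operatorname{vex}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The $\G_m$--equivariant Motivic Cohomology Ring of a Stiefel Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant motivic cohomology ring of a Stiefel variety $V_m(\A^n)$ with a two-sided $\G_m$--action, over every field and with coefficients in every commutative ring. The Rothenberg--Steenrod spectral sequence is that of an explicit Koszul complex. This gives all of its differentials and proves a conjecture of Williams, without the Beilinson--Soul\'e vanishing conjecture. The cup product is the Koszul product plus an explicit Bockstein term of order at most $2$. The integral motivic cohomology ring of $\PGL_n$ is a special case.
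\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and a commutative ring $R$, both arbitrary. For $1\le m\le n$, let $V=V_m(\A^n)$ be the variety of $n\times m$ matrices of rank $m$, and put $r=n-m$. Weights $\bu\in\Z^n$ and $\bv\in\Z^m$ determine an action of $\G_m$ on $V$:
\begin{equation}\label{eq:action}
 z\cdot A=\diag(z^{u_1},\dots,z^{u_n})\,A\,\diag(z^{-v_1},\dots,z^{-v_m}).
\end{equation}
Our subject is the motivic cohomology ring $\Hoh^{*,*}_{\G_m}(V;R)$ of the Borel construction. Up to indexing, this is the equivariant higher Chow ring of \cite{EG}. When $m=n$, $\bu=(1,\dots,1)$ and $\bv=0$, it is the motivic cohomology of $\PGL_n$.

The ordinary motivic cohomology of $V$ is generated over $\M_R=\Hoh^{*,*}(\Spec k;R)$ by classes $\rho_{r+1},\dots,\rho_n$ \cite{Pushin,W1}. Williams \cite{W2} studied the Rothenberg--Steenrod spectral sequence that passes from these classes and the generator $\theta$ of the cohomology of $B\G_m$ to the equivariant cohomology. He assumed Beilinson--Soul\'e vanishing for $k$, a hypothesis that is retained in the later use of the spectral sequence in \cite{Gant}. For $m=n$ and $2$ invertible in $R$, he found the differentials on the $\rho_j$. For $m<n$ and $R=\Z[\frac12]$, his final theorem says that the first nonzero differential has the form
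\begin{equation}\label{eq:conj}
 d_j\rho_j=\big[\sigma_j(\bu)-\sigma_j(\vex_\bu(\bv))\big]\theta^j .
\end{equation}
Here $\sigma_j$ is the elementary symmetric polynomial, and $\vex_\bu(\bv)$ is an extension of $\bv$ to an $n$--tuple that we recall in the appendix. He conjectured that \eqref{eq:conj} holds for all $j$, modulo the earlier differentials.

In this paper we compute the whole spectral sequence and solve its additive and multiplicative extension problems. Define integers $a_j$ and a commutative differential graded algebra $K$ by
\begin{equation}\label{eq:K}
 \sum_{j\ge0}a_jt^j=\frac{\prod_{i=1}^n(1+u_it)}{\prod_{i=1}^m(1+v_it)},\qquad
 K=\Z[\theta]\otimes\Lambda(\rho_{r+1},\dots,\rho_n),\qquad d\rho_j=a_j\theta^j,
\end{equation}
with $|\theta|=(2,1)$ and $|\rho_j|=(2j-1,j)$. Theorem \ref{t:ss} says that the spectral sequence converges strongly and is that of the $\theta$--adic filtration of $K\otimes\M_R$. The conjecture follows, for all $k$ and $R$. Theorem \ref{t:ring} gives an isomorphism
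\[
 \Hoh^{*,*}_{\G_m}(V;R)\cong \Hoh(K\otimes A_R),\qquad\text{under which}\qquad
 x\cdot y=x\wedge y+\delta\,\Phi(\bar x,\bar y).
\]
Here $A_R$ is the motivic cochain algebra of $\Spec k$, and $\wedge$ is the product of the tensor product algebra. The bar denotes reduction modulo $2$, $\delta$ is the Bockstein, and $\Phi$ is a bilinear operation written down in terms of the weights. The second term vanishes if $2$ is invertible in $R$. It cannot be omitted in general, as Corollary \ref{c:pgl} shows.

Several parts of the picture have topological antecedents. The transgression of the generators to Chern classes is due to Borel \cite{Borel}. It is applied to circle quotients of Stiefel manifolds in \cite{AGMP,BasuSubhash,DuanHuang}, and our proof of \eqref{eq:conj} adapts that idea. The cohomology of $\mathrm{PU}(n)$ was computed modulo primes by Baum and Browder \cite{BB} and integrally by Duan \cite{Duan}. Franz showed that the cohomology ring of a homogeneous space is a Tor algebra when $2$ and the torsion primes are invertible \cite{Franz1}, and that for toric quotients the Koszul product must be deformed at the prime $2$ \cite{Franz2}. Theorem \ref{t:ring} is in the spirit of the latter result, though its proof is different. On the motivic side, Primozic \cite{Primozic} computed the mod $p$ cohomology of certain homogeneous varieties with Krishna's Eilenberg--Moore spectral sequence.

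The paper is arranged as follows. The first section concerns Borel constructions in general. Its main result, Proposition \ref{p:F}, is a monoidal functor from graded complexes over $\Z[\theta]$ to modules over the motivic cochains of $B\G_m$. The second section applies this functor to $K$, and the differentials follow quickly. To find the product we work over $\Spec\Z$, where there is so little cohomology of small Chow height that products of two generators can be identified by means of the classical Steenrod squares. Three facts about symmetric functions are collected in an appendix.

\section{Cochains on Borel Constructions}

\subsection{Motives over the Integers}

Let $\DM$ be the symmetric monoidal stable $\infty$--category of modules over Spitzweck's commutative ring spectrum $\Hoh\Z$ over $\Spec\Z$. We use the following results of \cite{Spitzweck}. The spectrum $\Hoh\Z$ is oriented, and its pull-back to any field is the usual motivic cohomology spectrum. On smooth $\Z$--schemes it represents Bloch--Levine motivic cohomology. In particular it vanishes there in negative weights, one has $\Z(0)=\Z$ and $\Z(1)=\G_m[-1]$, and there are localization sequences. The unit $\one$ has endomorphism ring spectrum $\Z$, so $\DM$ is $\Z$--linear.

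Put $L=\Z(-1)[-2]$ and $\pi_{h,w}N=[L^{w}[h],N]$. For a motivic space $Z$, let $C(Z)\in\DM$ be the commutative algebra of $\Hoh\Z$--valued functions on $Z$. Then
\[
 \pi_{h,w}C(Z)=\Hoh^{2w-h,w}(Z;\Z),
\]
so $h$ is the Chow height and $w$ is the weight. We write $N/2=N\otimes^{\mathbb L}\FF_2$. The connecting map is $\delta\colon N/2\to N[1]$, and $\beta$ is its reduction modulo $2$. Let $\eps=\{-1\}\in\pi_{1,1}\one$, and let $\tau\in\pi_{2,1}(\one/2)$ be the class with $\delta\tau=\eps$.

\begin{lemma}\label{l:Z}
For $h\le2$ the only nonzero groups $\pi_{h,w}\one$ are
\[
 \pi_{0,0}\one=\Z,\qquad \pi_{1,1}\one=\Z/2\cdot\eps,\qquad \pi_{2,2}\one=\Z/2\cdot\eps^2 .
\]
In weights $0$ and $1$ there are no other nonzero groups in any height.
\end{lemma}

\begin{proof}
Weights $w\le1$ are immediate. For $w\ge2$ use the exact sequence
\[
 \textstyle\bigoplus_p\Hoh^{i-2,w-1}(\FF_p)\to\Hoh^{i,w}(\Z)\to\Hoh^{i,w}(\Q)\to\bigoplus_p\Hoh^{i-1,w-1}(\FF_p).
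\]
It gives $\Hoh^{i,w}(\Z)=0$ for $i>w+1$, and $\Hoh^{4,3}(\Z)=0$ since $K_2(\FF_p)=0$. The remaining groups are $\Hoh^{2,2}(\Z)$ and $\Hoh^{3,2}(\Z)$. These are the kernel and cokernel of the tame symbol $K_2(\Q)\to\bigoplus_p\FF_p^\times$. By Tate's theorem \cite[\S11]{Milnor}, that map is surjective, with kernel of order $2$ generated by $\{-1,-1\}$.
\end{proof}

A \emph{graded complex} is a sequence $M=(M_w)_{w\ge0}$ of chain complexes of abelian groups. Put
\[
 \ul M=\bigoplus_w M_w\otimes L^w\in\DM .
\]
The functor $M\mapsto\ul M$ is monoidal. Since complexes over $\FF_2$ split, $\pi_{*,*}(\ul M/2)=H_*(M/2)\otimes\pi_{*,*}(\one/2)$.

\begin{lemma}\label{l:height2}
Let $M$ be a graded complex of free groups in nonnegative degrees. The kernel of the projection $\pi_{2,w}\ul M\to H_2(M_w)$ consists of the classes $\delta(\tau\omega)$, where
\[
 \omega=\lambda+\eps c,\qquad \lambda\in H_1(M_{w-1}/2),\quad c\in H_0(M_{w-2}/2).
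\]
The reduction of $\delta(\tau\omega)$ modulo $2$ is $\eps\lambda+\tau\beta\lambda+\eps^2c$, and it vanishes only if $\omega=0$.
\end{lemma}

\begin{proof}
We have $\pi_{2,w}\ul M=\bigoplus_qH_2\big(M_{w-q}\otimes\map(L^q,\one)\big)$. By Lemma \ref{l:Z} only $q\le2$ contributes, and $q=0$ contributes $H_2(M_w)$. The composite of $\tau$ and $\delta$ is an equivalence $\FF_2[1]\to\map(L,\one)$, so $q=1$ contributes the classes $\delta(\tau\lambda)$. The term $q=2$ consists of the classes $\eps^2c=\delta(\tau\eps c)$. The formula for the reduction holds because $\beta$ is a derivation with $\beta\tau=\eps$. The last claim holds because $\eps$, $\tau$ and $\eps^2$ are linearly independent in $\pi_{*,*}(\one/2)$.
\end{proof}

\subsection{Borel Constructions}

Let a smooth group scheme $G$ act on a smooth scheme $Z$. Let $X=BG$ and $Y=B(G,Z)$ be the realizations of the bar constructions $X_\bullet=G^\bullet$ and $Y_\bullet=G^\bullet\times Z$. Put $C=C(X)$ and $D=C(Y)$. Then $D$ is a commutative $C$--algebra, and so is $\one$, by restriction to the base point. The skeleta of $Y$ give a tower of $C$--modules
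\[
 T^p(Y)=\operatorname{fib}\big(D\to\Tot_{p-1}C(Y_\bullet)\big),\qquad T^0(Y)=D.
\]
Over a field, the spectral sequence of this tower is the Rothenberg--Steenrod spectral sequence of \cite{W2}.

For $G=\G_m$ the space $Y$ is equivalent to $((\A^\infty\setminus0)\times Z)/\G_m$, because $\A^\infty\setminus0$ is contractible and $\G_m$--torsors are Zariski-locally trivial \cite[\S4]{MV}. Its cohomology is therefore that of \cite{EG}.

\begin{lemma}\label{l:LH}
Suppose the motive of $Z$ is a finite sum of Tate motives. Let $Q$ be a $C$--module built from finitely many cells $L^w[h]\otimes C$. Let $f\colon Q\to D$ be a $C$--linear map such that $Q\otimes_C\one\to C(Z)$ is an equivalence. Then $f$ is an equivalence, and so is the map of towers $T^p(X)\otimes_CQ\to T^p(Y)$.
\end{lemma}

\begin{proof}
A vertex map factors $G^p\times Z\to Y$ through the projection to $Z$, compatibly with a factorization of $G^p\to X$ through the base point. Thus $C(X_p)\otimes_CQ\to C(Y_p)$ is the K\"unneth map $C(G^p)\otimes C(Z)\to C(G^p\times Z)$. It is an equivalence because the motive of $Z$ is dualizable. The functor $-\otimes_CQ$ preserves limits, so we may apply $\Tot$ and $\Tot_{p-1}$.
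\end{proof}

The lemma and its proof remain valid over a field, and with coefficients in any commutative $\Hoh\Z$--algebra.

\subsection{A Monoidal Functor}

From now on $X=B\G_m\simeq\PP^\infty$, and $\theta\in\pi_{0,1}C$ is the first Chern class of the standard character. The powers of $\theta$ give $C\simeq\prod_{w\ge0}L^w$. This product is also the sum, because smooth schemes have no cohomology of negative weight.

Let $O=\Z[\theta]$, with $\theta$ of weight $1$ and homological degree $0$. Let $\mathrm D(O)$ be the derived $\infty$--category of $O$--modules graded by nonnegative weights, with tensor product over $O$.

\begin{prop}\label{p:F}
There is a $\Z$--linear, colimit-preserving, monoidal functor $F\colon\mathrm D(O)\to\Mod_C$ with the following properties.
\begin{enumerate}
\item It takes the tower $(\theta^pO)_p$ to $(T^p(X))_p$. This is the tower $(L^p\otimes C)_p$, whose maps are multiplication by $\theta$.
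\item There is a natural equivalence $\ul M\simeq F(M)$ in $\DM$. It identifies $\ul M\otimes\ul{M'}\to\ul{M\otimes_OM'}$ with $F(M)\otimes F(M')\to F(M\otimes_OM')$.
\end{enumerate}
\end{prop}

We do not assert that $F$ is symmetric monoidal.

\begin{proof}
Write $T^p=T^p(X)$. We first make the Alexander--Whitney product on this tower coherent. Let $N^*(\Delta^s)$ be the normalized integral cochain algebra of the simplex. Its subcomplexes $N^{\ge p}(\Delta^s)$ form a multiplicative filtration, natural in $[s]\in\Delta$. Each $C(X_t)$ is a commutative $C$--algebra. Hence $p\mapsto N^{\ge p}(\Delta^s)\otimes C(X_t)$ is a lax monoidal functor $(\mathbb N,\ge,+)\to\Mod_C$, contravariant in $[s]$ and covariant in $[t]$. Now $N^{\ge p}(\Delta^s)$ is the complex of cochains relative to the $(p-1)$--skeleton, so
\[
 T^p=\int_{[s]\in\Delta}N^{\ge p}(\Delta^s)\otimes C(X_s).
\]
An end is a limit, so $p\mapsto T^p$ is lax monoidal. Its unit is the equivalence $C\to T^0$.

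The quotient $T^p/T^{p+1}$ is the reduced cochain object of $\G_m^{\wedge p}$ shifted by $-p$, which is $L^p$. The product on these quotients comes from the front and back faces $\G_m^{p+q}\to\G_m^p\times\G_m^q$, so it is the K\"unneth equivalence. The class $\theta$ lifts to $\tilde\theta\in\pi_{0,1}T^1$. The lift maps to a generator of $T^1/T^2$, since $\theta$ restricts to a generator on $\Sigma\G_m\simeq\PP^1$. Therefore $\tilde\theta^p$ maps to a generator of $T^p/T^{p+1}$.

The maps $\tilde\theta^p\colon L^p\otimes C\to T^p$ are compatible with multiplication by $\theta$ on the left and with the tower maps on the right. By the previous paragraph they induce equivalences on successive cofibres. The map for $p=0$ is an equivalence, so by induction all of them are. It follows that $T^p\otimes_CT^q\to T^{p+q}$ is an equivalence. Thus $p\mapsto T^p$ is a monoidal functor.

A graded $O$--module is a sequence $M_0\to M_1\to\cdots$. So $\mathrm D(O)$ is the category of $\mathrm D(\Z)$--valued presheaves on $(\mathbb N,\ge)$ under Day convolution, and $p$ represents $\theta^pO$. By the universal property of presheaves \cite[\S4.8.1]{Lurie}, the functor $p\mapsto T^p$ extends to a functor $F$ satisfying (1).

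For (2), the maps
\[
 M_w=\map(\theta^wO,M)\longrightarrow\map_C(T^w,F(M))=\map(L^w,F(M))
\]
define a natural transformation $\ul M\to F(M)$. For $M=\theta^pO$ it is the equivalence $\bigoplus_{w\ge p}L^w\to L^p\otimes C$. Both sides preserve colimits, so it is always an equivalence. It respects products because $F$ is monoidal and $\tilde\theta^w\tilde\theta^{w'}=\tilde\theta^{w+w'}$.
\end{proof}

\section{The Equivariant Cohomology of Stiefel Varieties}

Let $Y=B(\G_m,V)$ be the Borel construction of \eqref{eq:action} over $\Z$, and let $D=C(Y)$. We regard the algebra $K$ of \eqref{eq:K} as an object of $\mathrm D(O)$, with $\rho_j$ of weight $j$ and homological degree $1$. Put $J=\{r+1,\dots,n\}$.

A change of basis will be useful at the prime $2$. Let $\ell$ be the least $j\in J$ for which $a_j$ is odd. If there is none, put $\ell=\infty$ and $\theta^\ell=0$. Put $J^\circ=J\setminus\{\ell\}$ and
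\[
 \rho'_j=\begin{cases}\rho_j&\text{if } j\le\ell,\\ \rho_j-a_j\theta^{j-\ell}\rho_\ell&\text{if } j>\ell.\end{cases}
\]
Then $d\rho'_j=a'_j\theta^j$, where $a'_j$ is even for $j\in J^\circ$. Writing $K^j=O\oplus O\rho_j'$, we have
\[
 K=K^{r+1}\otimes_O\dots\otimes_OK^n .
\]

\subsection{Relative Chern Classes}

The group $G=\GL_n\times\GL_m\times\G_m$ acts on $V$ by $(g,h,z)\cdot A=gAh^{-1}$. Let $\cX=BG$ and $\cY=B(G,V)$, with cochain algebras $\cC$ and $\cD$. Let $E$ and $E'$ be the standard bundles of ranks $n$ and $m$ on $\cX$, and put $s_j=c_j(E-E')$. The cohomology of $\cX$ is polynomial, over that of the point, on the classes
\[
 \theta,\quad c_1(E'),\dots,c_m(E'),\quad s_1,\dots,s_n .
\]

The orbit map $G\to V$ has Zariski-local sections. The stabilizer is $\GL_m\times\GL_r\times\G_m$ up to a unipotent radical. So $\cY\simeq B(\GL_m\times\GL_r\times\G_m)$, and $E-E'$ restricts there to the standard bundle of rank $r$. It follows that $\Hoh^{*,*}(\cX)\to\Hoh^{*,*}(\cY)$ is surjective, and that $\Hoh^{*,*}(\cX,\cY)$ is the ideal generated by the $s_j$ with $j\in J$. Each $s_j$ with $j>r$ therefore has a unique lift $\tilde s_j\in\Hoh^{2j,j}(\cX,\cY)$. From $c(E')\,c(E-E')=c(E)$ we get
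\begin{equation}\label{eq:rec}
 \sum_{i=0}^mc_i(E')\,\tilde s_{j-i}=0\qquad(j>n).
\end{equation}
For $j\in J$, let $\rho_j\in\tilde\Hoh^{2j-1,j}(V)$ be the class whose coboundary is the restriction of $\tilde s_j$ to the pair $(\mathrm{pt},V)$.

\begin{lemma}\label{l:V}
The products of distinct classes $\rho_j$ define an isomorphism from the motive of $V$ to a finite sum of Tate motives.
\end{lemma}

\begin{proof}
Restrict the action to $\GL_n$. Then $\tilde s_j$ becomes the unique lift of $c_j$ to the pair $(B\GL_n,B\GL_r)$. We use induction on $m$, the case $m=0$ being trivial.

Forgetting the last column is a Zariski-locally trivial bundle $V\to V_{m-1}(\A^n)$ with fibre $\A^{m-1}\times(\A^{r+1}\setminus0)$. By uniqueness of lifts, the $\rho_j$ with $j>r+1$ are pulled back from the corresponding classes on the base. Now restrict to $\GL_{r+1}$, acting on $\A^{r+1}\setminus0$ inside the standard fibre. By uniqueness again, $\tilde s_{r+1}$ becomes the Thom class. So $\rho_{r+1}$ restricts to a generator of the reduced cohomology of that fibre, and hence of every fibre, since the base is connected. A Mayer--Vietoris argument over a trivializing cover completes the induction.
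\end{proof}

Over a field the group $\tilde\Hoh^{2j-1,j}(V;\Z)$ is therefore infinite cyclic on $\rho_j$. So our classes agree up to sign with those of \cite{W1,W2}. We fix signs so that $\rho_j$ transgresses to $s_j$.

The action \eqref{eq:action} is induced by a homomorphism $\G_m\to G$ whose last component is the identity. Under it $s_j$ pulls back to $a_j\theta^j$. Put $s'_j=s_j$ for $j\le\ell$ and $s'_j=s_j-a_j\theta^{j-\ell}s_\ell$ for $j>\ell$, with lifts $\tilde s'_j$. Let $\cQ_j$ be the cofibre of $s'_j\colon L^j\otimes\cC\to\cC$. The lift $\tilde s_j'$ defines a map $\cQ_j\to\cD$ under $\cC$. By Lemmas \ref{l:LH} and \ref{l:V}, the product of these maps is an equivalence
\begin{equation}\label{eq:univ}
 \cQ_{r+1}\otimes_\cC\dots\otimes_\cC\cQ_n\simeq\cD .
\end{equation}

Choose a homotopy between the pull-back of $s'_j$ to $X$ and the map $F(a'_j\theta^j)$. It identifies $\cQ_j\otimes_\cC C$ with $Q_j=F(K^j)$, and so it gives a map
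\[
 f_j\colon Q_j\to D
\]
under $C$. By Lemma \ref{l:Z} there are two choices of homotopy, which differ by the element $\eps\theta^{j-1}$ of $\pi_{1,j}C$. For the moment either will do.

Let $A_R=\bigoplus_q\mathrm R\Gamma(\Spec k,R(q))$, with its usual product. Its cohomology is $\M_R$.

\begin{prop}\label{p:model}
The product $f=f_{r+1}\cdots f_n$ is an equivalence $\ul K\simeq F(K)\to D$. It identifies the tower $\ul{\theta^pK}$ with $T^p(Y)$. The same holds over $k$ with coefficients in $R$, so that
\[
 \Hoh^{*,*}_{\G_m}(V;R)\cong\Hoh(K\otimes A_R).
\]
\end{prop}

\begin{proof}
Since $F$ is monoidal, $F(K)\simeq Q_{r+1}\otimes_C\dots\otimes_CQ_n$. By Lemmas \ref{l:LH} and \ref{l:V}, the map $f$ is an equivalence, and
\[
 T^p(Y)\simeq F(\theta^pO)\otimes_CF(K)\simeq F(\theta^pK)
\]
as towers. Pulling back to $k$ and tensoring with $R$ takes $C$ and the $T^p(X)$ to their counterparts over $k$ with coefficients in $R$. Indeed, both versions are the same sums of Tate objects. Lemma \ref{l:LH} over $k$ then gives the corresponding statement for $D$ and the $T^p(Y)$.
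\end{proof}

\subsection{The Differentials}

\begin{thm}\label{t:ss}
Let $k$ be any field and $R$ any commutative ring. The Rothenberg--Steenrod spectral sequence of the action \eqref{eq:action} converges strongly to $\Hoh^{*,*}_{\G_m}(V;R)$. From the page
\[
 \Eoh_1=\Z[\theta]\otimes\Lambda(\rho_{r+1},\dots,\rho_n)\otimes\M_R
\]
onwards, it is additively isomorphic to the spectral sequence of the filtration of $K\otimes\M_R$ by powers of $\theta$. The abutment is isomorphic to $\Hoh(K\otimes\M_R)$ as a bigraded group.

For every $j\in J$ one has $d_i\rho_j=0$ for $i<j$, and
\[
 d_j\rho_j=a_j\theta^j=\big[\sigma_j(\bu)-\sigma_j(\vex_\bu(\bv))\big]\theta^j
 \quad\text{in}\quad \big(R/(a_{r+1},\dots,a_{j-1})\big)\,\theta^j .
\]
\end{thm}

\begin{proof}
By Proposition \ref{p:model}, the spectral sequence is that of the complex $K\otimes A_R$ filtered by the subcomplexes $\theta^pK\otimes A_R$. In weight $q$ these vanish for $p>q$, which gives strong convergence. Every complex of abelian groups is quasi-isomorphic to its cohomology, by an equivalence inducing the identity. Since $K$ and its filtration quotients are free, we may replace $A_R$ by $\M_R$.

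In $K\otimes\M_R$ the element $d\rho_j=a_j\theta^j$ has filtration $j$. The part of bidegree $(2j,j)$ is $R\theta^j$. The part of bidegree $(2j-1,j)$ is spanned by the $\theta^{j-i}\rho_i$ and the cycles $\M_R^{1,1}\theta^{j-1}$. So the differentials before $d_j$ kill exactly $(a_{r+1},\dots,a_{j-1})\theta^j$. The second expression for $d_j\rho_j$ is Lemma \ref{l:vex}.
\end{proof}

\subsection{The Koszul Complex Modulo 2}

We now define the operation $\Phi$. For $j\in J^\circ$, let $z_j\in H_1(K/2)$ be the class of $\rho'_j$. Write $z_I=\prod_{j\in I}z_j$. Then $H_*(K/2)$ has a basis consisting of the classes
\begin{equation}\label{eq:basis}
 \theta^az_I,\qquad 0\le a<\ell,\quad I\subseteq J^\circ .
\end{equation}
The Bockstein is $\FF_2[\theta]$--linear. It satisfies $\beta z_j=\frac12a_j\theta^j$ for $j<\ell$, and $\beta z_j=0$ for $\ell<j\le n$. Extend the notation by setting
\[
 z_\ell=0,\qquad z_j=\sum_{i=1}^m\sigma_i(\bv)\,\theta^iz_{j-i}\quad(j>n).
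\]
Define elements of $H_1(K/2)$ by
\[
 \lambda_j=\sum_{i=0}^{j-1}a_i\theta^iz_{2j-1-i}\quad(j\in J),\qquad
 \omega_j=\begin{cases}\lambda_j&\text{if } j<\ell,\\ \lambda_j+a_j\theta^{2(j-\ell)}\lambda_\ell&\text{if } j>\ell\end{cases}\quad(j\in J^\circ).
\]
Consider the commutative ring
\[
 \cH=\FF_2[\eps,\tau,\theta,z_j:j\in J^\circ]\big/\big(\theta^\ell,\ z_j^2+\eps\omega_j+\tau\beta\omega_j\big).
\]
Each $\omega_j$ is linear in the $z_i$, and each $\beta\omega_j$ is a polynomial in $\theta$. So the relations have pairwise coprime leading terms $\theta^\ell$ and $z_j^2$. Hence $\cH$ is free over $\FF_2[\eps,\tau]$ on the basis \eqref{eq:basis}.

\begin{dfn}
Let $\Phi\colon\cH\times\cH\to\cH$ be the $\FF_2[\eps,\tau]$--bilinear map given on the basis by
\[
 \Phi(\theta^az_I,\theta^bz_{I'})=
 \begin{cases}
 0&\text{if } I\cap I'=\emptyset,\\
 \tau\,\theta^{a+b}\,\omega_j\,z_{I\setminus j}\,z_{I'\setminus j}&\text{if } j=\min(I\cap I').
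 \end{cases}
\]
\end{dfn}

Let $\bar\M$ be the cohomology of $A_R/2$. For $R=\Z$ this is $\M_{\FF_2}$. In general it is an algebra over $\FF_2[\eps,\tau]$, and
\[
 \Hoh(K\otimes A_R/2)=H_*(K/2)\otimes\bar\M=\cH\otimes_{\FF_2[\eps,\tau]}\bar\M
\]
as $\bar\M$--modules. We extend $\Phi$ to this module $\bar\M$--bilinearly.

\subsection{Products of Two Generators}

We return to $\Spec\Z$ and identify $\ul K$ with $D$ by means of $f$. The $z_j$ become classes in $\Hoh^{2j-1,j}(Y;\FF_2)$. Since $f$ is the product of the $f_j$, each basis element \eqref{eq:basis} becomes the corresponding cup product. By construction, the coboundary $\partial z_j\in\Hoh^{2j,j}(X,Y;\FF_2)$ is the pull-back of $\tilde s'_j$, for $j\in J^\circ$. Changing the homotopy that defines $f_j$ replaces $z_j$ by $z_j+\eps\theta^{j-1}$.

For $i,j\in J$ there are two maps from $F(K^i\otimes_OK^j)\simeq Q_i\otimes_CQ_j$ to $D$:
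\[
 \mu_{ij}=f_i\cdot f_j,\qquad \nu_{ij}=f\circ F\big(K^i\otimes_OK^j\xrightarrow{\ \wedge\ }K\big).
\]
Let $p_{ij}\colon F(K^i\otimes_OK^j)\to L^{i+j}[2]\otimes C$ be the projection to the top cell.

\begin{lemma}\label{l:defect}
There are classes $\omega_{ij}\in\pi_{1,i+j-1}(D/2)$ such that $\mu_{ij}-\nu_{ij}=\delta(\tau\omega_{ij})\circ p_{ij}$.
\end{lemma}

\begin{proof}
Let $K_{(h)}\subseteq K$ be the part of homological degree at most $h$, and put $D_{(h)}=F(K_{(h)})$. Then $D_{(1)}$ is the coproduct of all the $Q_l$ under $C$. The module $Q_i\otimes_CQ_j$ is obtained from $Q_i\sqcup_CQ_j$ by attaching the top cell.

The $f_l$ are maps under $C$. So $\mu_{ij}$ and $\nu_{ij}$ both restrict on $Q_i\sqcup_CQ_j$ to the evident map through $D_{(1)}$, which is the fold map if $i=j$. Their difference is therefore $o\circ p_{ij}$ for a class $o\in\pi_{2,i+j}D$. Each of the two maps induces on the top cell an element of
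\[
 \pi_{2,i+j}(D/D_{(1)})=H_2(K/K_{(1)})_{i+j},
\]
and the image of $o$ is the difference of these elements. For $\nu_{ij}$ the element is $\rho'_i\wedge\rho'_j$.

For $\mu_{ij}$ the element is obtained by base change from the same construction over $\cX$. There \eqref{eq:univ} gives a filtration $\cD_{(h)}$ by the number of cell factors. Let $\cK$ be the Koszul complex of the sequence $(s'_l)_{l\in J}$ in $\pi_{0,*}\cC$, with generators again called $\rho_l'$. Since $\pi_{h,*}\cC=0$ for $h<0$, we have
\[
 \pi_{2,*}(\cD/\cD_{(1)})=\cK_2/d\cK_3,\qquad \pi_{1,*}(\cD_{(1)}/\cD_{(0)})=\cK_1,
\]
and the boundary map between these groups is $d$. It is injective, because $(s'_l)$ is a regular sequence. The boundary of our element is the image of the attaching map of the top cell, namely $s'_i\rho'_j-s'_j\rho'_i$. So the element is $\rho'_i\wedge\rho'_j$ in this case too.

Thus $o$ maps to zero in $H_2(K/K_{(1)})$. The group $H_2(K)$ injects into this group, so Lemma \ref{l:height2} applies to $o$.
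\end{proof}

\begin{lemma}\label{l:square}
Let $i,j\in J^\circ$. If $i\ne j$ then $\omega_{ij}=0$. Moreover $\omega_{jj}=\omega_j+\eps c_j$, where $c_j\in H_0(K/2)$ is the multiple of $\theta^{2j-2}$ determined by
\begin{equation}\label{eq:square}
 z_j^2=\eps\omega_j+\tau\beta\omega_j+\eps^2c_j .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate $\mu_{ij}-\nu_{ij}$ on the mod $2$ cycle $\rho'_i\otimes\rho'_j$. If $i\ne j$, the reduction of $\delta(\tau\omega_{ij})$ is found to be $z_iz_j+z_jz_i=0$. So $\omega_{ij}=0$ by Lemma \ref{l:height2}. If $i=j$, write $\omega_{jj}=\lambda+\eps c_j$. The same evaluation gives
\[
 z_j^2=\eps\lambda+\tau\beta\lambda+\eps^2c_j .
\]
It remains to prove that $\lambda=\omega_j$.

Pass to mod $2$ \'etale cohomology over $\RR$, denoted $\Het$. This is the Borel cohomology of the complex points under conjugation, so it carries the classical Steenrod squares. The class $\tau$ maps to $1$, and $\Het(X)=\FF_2[\eps,\theta]$. Apply Lemma \ref{l:LH} to this theory. For $l\in J^\circ$ the factor $Q_l$ becomes free on $1$ and $z_l$, while $Q_\ell$ becomes the cofibre of $\theta^\ell$. So $\Het(Y)$ is free over $\FF_2[\eps]$ on the basis \eqref{eq:basis}, and the image of $\Het(X)$ is spanned by the basis elements with $I=\emptyset$.

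As $z_j$ has degree $2j-1$, we have $z_j^2=\Sq^{2j-1}z_j$. Taking coboundaries gives
\begin{equation}\label{eq:cob}
 \eps\,\partial\lambda=\Sq^{2j-1}\tilde s'_j\quad\text{in }\Het(X,Y).
\end{equation}
The group $\Het(\cX,\cY)$ injects into $\Het(\cX)$. So Lemma \ref{l:wu} lifts to the relative classes, and over $X$ it gives
\[
 \Sq^{2l-1}\tilde s_l=\eps\sum_{i=0}^{l-1}a_i\theta^i\,\tilde s_{2l-1-i}\qquad(l\in J).
\]
If $j>\ell$, put $e=j-\ell$. The Cartan formula gives
\[
 \Sq^{2j-1}\tilde s'_j=\Sq^{2j-1}\tilde s_j+a_j\theta^{2e}\Sq^{2\ell-1}\tilde s_\ell+e\,a_j\,\eps\,\theta^{2e-1}s_\ell\,\tilde s_\ell .
\]
In either case, eliminating indices greater than $n$ by \eqref{eq:rec} yields
\[
 \Sq^{2j-1}\tilde s'_j=\eps\sum_{l\in J}g_l\tilde s_l,\qquad g_l\in\FF_2[\theta],\qquad \sum_{l\in J^\circ}g_lz_l=\omega_j .
\]

The image of $\tilde s_j'$ in $\Het(X)$ is zero, so $\sum g_l\rho_l$ is a cycle of $K/2$. When this cycle is written in the basis $\rho'_l$, the coefficient of $\rho'_\ell$ must vanish. Hence $\sum_{l\in J}g_l\rho_l=\sum_{l\in J^\circ}g_l\rho'_l$, and so $\sum_{l\in J}g_l\tilde s_l=\partial\omega_j$. By \eqref{eq:cob}, the class $\eps(\lambda+\omega_j)$ lies in the image of $\Het(X)$. The description of $\Het(Y)$ now forces $\lambda=\omega_j$.
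\end{proof}

\begin{lemma}\label{l:normalize}
The homotopies defining the $f_j$ can be chosen so that $c_j=0$ for all $j\in J^\circ$.
\end{lemma}

\begin{proof}
Suppose first that $\ell$ is finite. If $2j-2\ge\ell$, then $c_j=0$ because $\theta^\ell=0$. If $j=1$, restrict \eqref{eq:square} to a point of $V(\Z)$. There $\theta=0$, and $\omega_1=z_1$ is $0$ or $\eps$. So $c_1=0$.

Treat the remaining indices in increasing order. For these, $j\ge2$ and $2j-1\le\ell$. If $2j-1=\ell$, then $\ell$ is odd and $\ell-1\in J$. By Lemma \ref{l:parity} the number $a_{\ell-1}$ is odd, contrary to the choice of $\ell$. So $j<2j-1<\ell$, and $z_{2j-1}$ is one of the generators. It occurs in $\omega_j$ with coefficient $1$, and it does not occur in \eqref{eq:square} for any smaller index. Changing the homotopy that defines $f_{2j-1}$ adds $\eps\theta^{2j-2}$ to $\omega_j$. It therefore adds $\theta^{2j-2}$ to $c_j$ and does not affect $c_i$ for $i<j$. So we can arrange that $c_j=0$.

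Now suppose $\ell=\infty$. By Lemma \ref{l:parity}, some point of $V(\Z)$ is fixed by $\boldsymbol\mu_2\subset\G_m$. Over $\RR$ this point gives a map $(\A^\infty\setminus0)/\boldsymbol\mu_2\to Y$ over $X$. By \cite[Theorem 6.10]{Voevodsky}, the mod $2$ motivic cohomology of the source is
\[
 \Hoh^{*,*}(\Spec\RR;\FF_2)[\theta,x]/(x^2+\eps x+\tau\theta),\qquad |x|=(1,1).
\]
The restriction of $z_j$ is a linear combination of $x\theta^{j-1}$ and $\eps\theta^{j-1}$. Choose each $f_j$ so that the second term is absent. Then $z_j^2$, $\eps\omega_j$ and $\tau\beta\omega_j$ all restrict into the span of $\eps x\theta^{2j-2}$ and $\tau\theta^{2j-1}$. The class $\eps^2\theta^{2j-2}$ is not in that span, so $c_j=0$.
\end{proof}

We fix such a choice. Then \eqref{eq:square} gives a ring homomorphism $\cH\to\Hoh^{*,*}(Y;\FF_2)$.

\subsection{The Ring Structure}

Let $x\mapsto\bar x$ be the reduction $\Hoh(K\otimes A_R)\to\Hoh(K\otimes A_R/2)$, and let $\delta$ be the connecting map in the other direction. Write $\wedge$ for the product on $\Hoh(K\otimes A_R)$ induced by the products of $K$ and $A_R$.

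\begin{thm}\label{t:ring}
Let $k$ be any field and $R$ any commutative ring, and let $\G_m$ act on $V=V_m(\A^n)$ by \eqref{eq:action}. There is an isomorphism of bigraded $\M_R[\theta]$--modules
\[
 \Hoh^{*,*}_{\G_m}(V;R)\cong\Hoh(K\otimes A_R)
\]
under which the cup product is
\[
 x\cdot y=x\wedge y+\delta\,\Phi(\bar x,\bar y).
\]
\end{thm}

\begin{proof}
We first work over $\Z$. For a word $W=(i_1,\dots,i_t)$ in the alphabet $J$, put $K^W=K^{i_1}\otimes_O\dots\otimes_OK^{i_t}$ and
\[
 \mu_W=f_{i_1}\cdots f_{i_t}\colon F(K^W)\to D .
\]
The multiplication of $D$ is $\mu_W$ for $W=(r+1,\dots,n,r+1,\dots,n)$, in which case $K^W=K\otimes_OK$. We pass from it to $f\circ F(\wedge)$ by steps of two kinds.

First we sort $W$ into the word $(r+1,r+1,\dots,n,n)$ by transposing adjacent letters $i>j$. For such letters, $\nu_{ij}$ is the composite of $\mu_{ji}$ with $F$ of the symmetry $K^i\otimes_OK^j\cong K^j\otimes_OK^i$. So each transposition amounts to replacing a factor $\mu_{ij}$ by $\nu_{ij}$. Then, for $j=r+1,\dots,n$ in turn, we replace $\mu_{jj}$ by $\nu_{jj}$. The result is $f\circ F(\wedge)$, because $F$ is monoidal and $K$ is the tensor product of the commutative algebras $K^j$.

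Each step replaces a product $g\cdot\mu_{ij}\cdot g'$ by $g\cdot\nu_{ij}\cdot g'$. The map $\delta$ is $D$--linear. So by Lemma \ref{l:defect} the difference is $\delta$ applied to
\begin{equation}\label{eq:term}
 g\cdot(\tau\omega_{ij}\circ p_{ij})\cdot g' ,
\end{equation}
a map with target $(D/2)[-1]$. Signs are immaterial, since $2\delta=0$. Compose each term \eqref{eq:term} with $F$ of the symmetries already performed and with $\ul K\otimes\ul K\to F(K\otimes_OK)$. Let $\varphi$ be the sum of the resulting maps. By Proposition \ref{p:F}(2), the multiplication of $D\simeq\ul K$ is
\begin{equation}\label{eq:mult}
 \wedge+\delta\varphi\colon\ \ul K\otimes\ul K\to\ul K .
\end{equation}

The target of $\varphi$ is an $\FF_2$--module. So $\varphi$ is the composite of reduction modulo $2$ with an $\FF_2$--linear map. Complexes over $\FF_2$ split, so this map is determined by its values on the classes $\theta^az_I\otimes\theta^bz_{I'}$.

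In every $K^W/2$ that occurs, such a class is represented by $\theta^{a+b}$ times a tensor product of cycles, one in each factor. Each cycle is $1$ or $\rho'_l$ with $l\in J^\circ$, and the cycle in each copy of $K^\ell$ is $1$. By Proposition \ref{p:F}(2), the value of \eqref{eq:term} on this tensor is the product in $\Hoh^{*,*}(Y;\FF_2)$ of the values of its factors. There are three cases.

\begin{itemize}
\item If $i=\ell$ or $j=\ell$, the value is zero because $p_{ij}$ kills the tensor.
\item If $i,j\in J^\circ$ are distinct, the value is zero because $\omega_{ij}=0$.
\item If $i=j\in J^\circ$, then $g=\prod_{l<j}\nu_{ll}$ and $g'=\prod_{l>j}\mu_{ll}$. The map $p_{jj}$ kills the tensor unless $j\in I\cap I'$. The map $g$ kills it if $I\cap I'$ has an element less than $j$. If $j=\min(I\cap I')$, then Lemmas \ref{l:square} and \ref{l:normalize} give the value $\tau\theta^{a+b}\omega_jz_{I\setminus j}z_{I'\setminus j}$.
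\end{itemize}

So the values of $\varphi$ are those of $\Phi$. Finally, pull \eqref{eq:mult} back to $k$ and tensor with $R$. By Proposition \ref{p:model}, the result is the multiplication of the cochains of $Y_k$ with coefficients in $R$. On cohomology it is the stated formula. The isomorphism is $\M_R[\theta]$--linear because $\Phi$ vanishes when one argument lies in $\bar\M[\theta]$.
\end{proof}

\begin{cor}\label{c:odd}
If $2$ is invertible in $R$, or if $k$ has characteristic $2$, then $\Hoh^{*,*}_{\G_m}(V;R)\cong\Hoh(K\otimes A_R)$ as rings. Suppose in addition that $R$ is a field, and let $e$ be the least $j\in J$ with $a_j\ne0$ in $R$. Then
\[
 \Hoh^{*,*}_{\G_m}(V;R)\cong\M_R[\theta]/(\theta^e)\otimes\Lambda(y_j:j\in J,\ j\ne e),\qquad |y_j|=(2j-1,j).
\]
If there is no such $e$, no relation is imposed and no generator is omitted.
\end{cor}

\begin{proof}
In the first case $\bar\M=0$, and in the second $\tau=0$. So $\Phi=0$. If $R$ is a field, put $y_j=\rho_j$ for $j<e$ and $y_j=\rho_j-a_ja_e^{-1}\theta^{j-e}\rho_e$ for $j>e$. Then $K\otimes R\to R[\theta]/(\theta^e)\otimes\Lambda(y_j)$ is a quasi-isomorphism of algebras.
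\end{proof}

\begin{cor}\label{c:two}
Over any field, $\Hoh^{*,*}_{\G_m}(V;\FF_2)\cong\cH\otimes_{\FF_2[\eps,\tau]}\M_{\FF_2}$ as rings.
\end{cor}

\begin{proof}
The homomorphism $\cH\to\Hoh^{*,*}(Y_k;\FF_2)$ takes the basis \eqref{eq:basis} to a basis over $\M_{\FF_2}$.
\end{proof}

\begin{cor}\label{c:pgl}
Over any field, and with any coefficients, the ring $\Hoh^{*,*}(\PGL_n;R)$ is given by Theorem \ref{t:ring} with $m=n$, $\bv=0$ and $a_j=\binom nj$.

In particular, let $\ell$ be the largest power of $2$ dividing $n$. Then $\Hoh^{*,*}(\PGL_n;\FF_2)$ is generated over $\M_{\FF_2}$ by $\theta$ and the classes $z_j$ with $1\le j\le n$, $j\ne\ell$. The relations are $\theta^\ell=0$ and
\[
 z_j^2=\begin{cases}\eps z_1+\tau\theta&\text{if $j=1$ and $n\equiv2\pmod4$,}\\ \eps z_{2j-1}&\text{otherwise,}\end{cases}
\]
where $z_i=0$ for $i>n$.
\end{cor}

\begin{proof}
The map $\GL_n\to\PGL_n$ is a Zariski-locally trivial $\G_m$--torsor, so $Y\simeq\PGL_n$. The number $\binom nj$ can be odd only if $\ell$ divides $j$, and $\binom n\ell$ is odd. Since $\theta^\ell=0$, this gives $\omega_j=z_{2j-1}$. If $4$ divides $n$, then $4$ divides $\binom ni$ for every odd $i$, so $\beta\omega_j=0$. Otherwise $\ell\le2$, and the only nonzero Bockstein is $\beta z_1=\theta$, which occurs when $\ell=2$.
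\end{proof}

Suppose that $n\equiv2\pmod4$, that $k$ has characteristic different from $2$, and that $-1$ is a square in $k$. Then $z_1^2=\tau\theta\ne0$, which is the motivic form of the exceptional relation in \cite{BB}. So the exterior presentation for $\PGL_n$ stated in the arXiv version of \cite{W2} needs this correction with $\FF_2$--coefficients.

\appendix
\section{Symmetric Functions}

Divide $\prod_i(z-u_i)$ by $\prod_i(z-v_i)$ with remainder. Following \cite{W2}, the $n$--tuple $\vex_\bu(\bv)$ consists of $\bv$ followed by the roots of the quotient.

\begin{lemma}\label{l:vex}
For $j\in J$ one has $\sigma_j(\bu)-\sigma_j(\vex_\bu(\bv))=\sum_{i=0}^{j-r-1}\sigma_i(\bv)\,a_{j-i}$. In particular, this number is congruent to $a_j$ modulo $(a_{r+1},\dots,a_{j-1})$.
\end{lemma}

\begin{proof}
Write $c_{\mathbf w}=\prod_i(1+w_it)$. In the division, substitute $z=-1/t$ and multiply by $(-t)^n$. This gives $c_\bu\equiv c_\bv q\pmod{t^{r+1}}$, where $\deg q\le r$ and $c_\bv q=c_{\vex_\bu(\bv)}$. Hence $q=\sum_{j\le r}a_jt^j$, and $c_\bu-c_{\vex_\bu(\bv)}=c_\bv\sum_{j>r}a_jt^j$.
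\end{proof}

\begin{lemma}\label{l:parity}
If $j$ and $a_j$ are odd, then $a_{j-1}$ is odd. If $a_j$ is even for every $j\in J$, then some point of $V(\Z)$ is fixed by $\boldsymbol\mu_2\subset\G_m$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of odd $u_i$ minus the number of odd $v_i$. Then $\sum a_jt^j\equiv(1+t)^\kappa\pmod2$. The first claim follows from $j\binom\kappa j=(\kappa-j+1)\binom\kappa{j-1}$.

For the second, the relations $\sum_{i=0}^m\sigma_i(\bv)a_{j-i}=0$ for $j>n$ show that $a_j$ is even for all $j>r$. So $(1+t)^\kappa$ is a polynomial of degree at most $r$ modulo $2$, which means that $0\le\kappa\le r$. Thus $\bu$ has at least as many odd entries as $\bv$, and at least as many even entries. Choose an injection $\gamma\colon\{1,\dots,m\}\to\{1,\dots,n\}$ with $u_{\gamma(i)}\equiv v_i\pmod2$. The matrix of $\gamma$ is the required point.
\end{proof}

The last lemma is a case of Wu's formula.

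\begin{lemma}\label{l:wu}
In the mod $2$ \'etale cohomology of $\cX$ over $\RR$,
\[
 \Sq^{2j-1}s_j=\eps\sum_{i=0}^{j-1}s_is_{2j-1-i}.
\]
\end{lemma}

\begin{proof}
Let $s(t)=\sum s_jt^j$ be the total Chern class of a virtual bundle. Put $P(s)=\sum_{j\ge1}\Sq^{2j-1}(s_j)\,t^{2j-2}$, and let $P'(s)$ be the part of $s\cdot ds/dt$ that is even in $t$. The Cartan formula gives
\[
 P(s\bar s)=P(s)\,\bar s^2+s^2P(\bar s),
\]
and the Leibniz rule gives the same identity for $P'$. So $P(s)/s^2$ and $P'(s)/s^2$ are additive in the virtual bundle.

For a line bundle, $c_1$ lifts to a class with coefficients $\Z/4(1)$, so $\Sq^1c_1=\eps c_1$. Thus $P=\eps P'$ for line bundles. By the splitting principle the same holds for $E-E'$. Finally, the coefficient of $t^{2j-2}$ in $P'(s)$ is $\sum_{i=0}^{j-1}s_is_{2j-1-i}$, because exactly one of $i$ and $2j-1-i$ is odd.
\end{proof}

\end{document}
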